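\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rs}{\mathbb{R}^2_*}
\newcommand{\loc}{\mathrm{loc}}

\title[A short construction of self-similar gSQG spirals]{A short construction of self-similar spirals for the generalized surface quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Garc\'ia and G\'omez-Serrano on self-similar spirals for the generalized surface quasi-geostrophic equation (gSQG). It covers their whole range of parameters, angular data in $L^p$, and every symmetry class, including the trivial one. The transport equation is solved through a scalar ODE, and the profile is obtained from Schauder's theorem. No linear operator has to be inverted: the a priori estimate comes from a Liouville theorem, which rests on translation invariance and on the conservation of angular momentum.
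\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\gamma\in(0,1)$ we consider the Cauchy problem
\begin{equation}\label{gSQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac\gamma2}\theta,\qquad \theta(0,\cdot)=\theta_0,
\end{equation}
on $[0,\infty)\times\R^2$. Here $\nabla^\perp=(-\partial_2,\partial_1)$, and $(-\Delta)^{-1+\gamma/2}$ is the convolution with a positive multiple of $|x|^{-\gamma}$. This family, introduced in \cite{CFMR}, lies between the 2D Euler equations ($\gamma=0$) and the SQG equation ($\gamma=1$) studied in \cite{CMT}.

\subsection{Main result}
Fix $\alpha\in(1,1+\gamma)$ and set
\begin{equation}\label{ab}
a=1+\alpha-\gamma,\qquad b=1+\alpha,\qquad\text{so that}\qquad 1<a<2<b=a+\gamma.
\end{equation}
We write $(r,\vartheta)$ for polar coordinates, $\T=\R/2\pi\mathbb Z$ and $\Rs=\R^2\setminus\{0\}$. By \eqref{ab}, the potential $(-\Delta)^{-1+\gamma/2}r^{-a}$ converges. By homogeneity it equals $\frac{\omega}{\alpha-1}r^{1-\alpha}$ for some $\omega>0$. Thus $r^{-a}$ is a steady vortex with angular velocity $\omega r^{-b}$. It is also a solution of the self-similar form
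\begin{equation}\label{ansatz}
\theta(t,x)=t^{-a/b}\,\Theta(t^{-1/b}x).
\end{equation}
We prove the following result, which contains the main theorem of Garc\'ia and G\'omez-Serrano \cite[Theorem 1.1]{GGS}.

\begin{theo}\label{main}
Let $\gamma\in(0,1)$, $\alpha\in(1,1+\gamma)$ and $p>\frac1{1-\gamma}$. There are $\varepsilon,C>0$ with the following property. For every $m\ge1$ and every real $\frac{2\pi}m$-periodic $\Omega$ with $\|\Omega-1\|_{L^p(\T)}<\varepsilon$, the problem \eqref{gSQG} with
\[
\theta_0(re^{i\vartheta})=r^{-(1+\alpha-\gamma)}\Omega(\vartheta)
\]
has an $m$-fold symmetric solution of the form \eqref{ansatz}. More precisely:
\begin{enumerate}
\item[(i)] $\theta\in C([0,\infty);L^1_{\loc}(\R^2))$ and $\theta(0)=\theta_0$. The velocity is continuous on $(0,\infty)\times\Rs$, and $|u|\le C|x|^{-\alpha}$.
\item[(ii)] There are area-preserving homeomorphisms $X_t$ of $\Rs$ such that
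\[
X_t(y)=y+\int_0^tu(s,X_s(y))\,ds,\qquad \theta(t,X_t(y))=\theta_0(y).
\]
\item[(iii)] The identity
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}H(\theta)(\partial_t\zeta+u\cdot\nabla\zeta)\,dx\,dt+\int_{\R^2}H(\theta_0)\zeta(0,\cdot)\,dx=0
\end{equation}
holds for $H(\theta)=\theta$ and all $\zeta\in C^1_c([0,\infty)\times\Rs)$. It also holds for all bounded continuous $H$ and all $\zeta\in C_c^1([0,\infty)\times\R^2)$.
\item[(iv)] For $t>0$, the image under $X_t$ of the ray of angle $\phi$ is a $C^1$ spiral, along which
\[
|\vartheta-\phi-\omega t r^{-b}|\le C\|\Omega-1\|_{L^p}\,t r^{-b}.
\]
\end{enumerate}
\end{theo}

\begin{rem}
The product $u\theta$ is not integrable at the origin even when $\Omega=1$, since $a+\alpha>2$. Accordingly the profile equation is solved on $\Rs$, as it is in \cite{GGS}. Across the origin we assert the renormalized identity in (iii), and no other weak formulation.
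\end{rem}

\begin{rem}
The exponent $p$ is fixed before $\varepsilon$, as in the proof in \cite{GGS}, whose estimates depend on $p$. Our $\varepsilon$ does not depend on $m$, and $\Omega$ may change sign and need not have mean one. The auxiliary Theorem 6.2 of \cite{GGS} also states local uniqueness and $C^1$ dependence on $\Omega$ in adapted coordinates. These are not part of the main theorem there, and we do not address them.
\end{rem}

\subsection{Spiral solutions for 2D Euler}
Algebraic spirals close to a power-law vortex were first constructed by Elling \cite{E1,E2}, under a symmetry of high order. He introduced coordinates adapted to the pseudo-streamlines, which were later used by Bressan--Murray \cite{BM}. Shao--Wei--Zhang \cite{SWZ} reached every order $m\ge2$, and Choi \cite{C1} removed the symmetry in a range of exponents.

More recently, Choi \cite{C2} and Hou--Qin--Song--Zhang \cite{HQSZ} obtained self-similar weak solutions from large homogeneous data. The second of these works finds the profile as a Schauder--Tychonoff fixed point, by composing the datum with an area-preserving back-to-labels map. Our fixed point problem has the same form. Their argument relies on the Sobolev regularity of the Euler velocity, whereas for $\gamma>0$ the velocity gains only $1-\gamma$ derivatives. The linearization at the power-law vortex is studied by Binz--Coiculescu \cite{BC1,BC2}. The weighted $L^2$ norm which they show to be conserved is the Euler counterpart of the one in Section \ref{sec-linear}.

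\subsection{Self-similar solutions for gSQG}
The closest work is \cite{GGS}, which contains the only earlier proof of this existence theorem that we know of. There the stream function is written in Elling's coordinates, so that the Riesz kernel depends on the unknown. The Implicit Function theorem is then applied in weighted H\"older spaces. This calls for differentiability estimates on the deformed kernel, a Fredholm analysis, a study of the kernel of the linearization by Mellin and Laplace transforms and special functions, and an inversion of the coordinates. We use none of the results of \cite{GGS}.

For other scale-invariant solutions of gSQG, see Abe--G\'omez-Serrano--Jeong \cite{AGJ} on homogeneous steady states, and G\'omez-Serrano--Pasquariello \cite{GP} on patches that form a corner when $\gamma\in(\frac74,2)$.

\subsection{Main ideas of the proof}
We keep the Riesz potential in physical variables, where it is a fixed convolution, and use adapted coordinates only for the transport. The argument has three steps.

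First, take a stream function close to the radial one in a scale-invariant $C^{1,\kappa}$ norm. Its velocity is only H\"older continuous. However, if the stream function itself serves as the parameter, the pseudo-streamlines solve a scalar ODE with a $C^{1,\kappa}$ right-hand side. This is a variant of Elling's coordinates, based on the same identity. Since the spirals cannot cross, their density stays almost uniform all the way to the center. We obtain an explicit area-preserving map $Y$ and a candidate profile $\theta_0\circ Y$.

Second, the potential of $\theta_0\circ Y$ is $C^{1,2\kappa}$, where $2\kappa=1-\gamma-\frac1p$. Because of this gain, Schauder's theorem reduces the problem to an a priori estimate.

Third, we prove that estimate by rescaling and contradiction, in the manner of Gidas--Spruck \cite{GS} and Simon \cite{S}. What remains is a Liouville theorem for the linearized equation. Its radial mode vanishes because area is preserved. For the other modes we need a contraction bound, of which a version is proved in \cite[Section 5]{GGS} with hypergeometric and digamma functions. We read it off from the translation mode, a familiar device in vortex stability (see for instance \cite{GaS}). Conservation of angular momentum, as in Rayleigh's classical criterion, then finishes the proof.

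\subsection{Organization of the paper}
Section \ref{sec-ss} solves the transport problem for a given stream function, and Section \ref{sec-reg} estimates the resulting nonlinear map. The Liouville theorem is in Section \ref{sec-linear} and the fixed point argument is in Section \ref{sec-fixed}. Section \ref{sec-phys} returns to the time-dependent problem. Appendix \ref{app} contains the contraction bound.

\section{Self-similar solutions}\label{sec-ss}

Multiplying the velocity by a positive constant amounts to a linear change of time, which preserves the form \eqref{ansatz}. We therefore replace $(-\Delta)^{-1+\gamma/2}$ by the multiple $Gh=c\,|\cdot|^{-\gamma}*h$, $c>0$, for which $\omega=1$. The radial solution is then
\[
\Theta^0=r^{-a},\qquad \Psi^0=G\Theta^0=\frac{r^{1-\alpha}}{\alpha-1},\qquad U^0=-\nabla^\perp\Psi^0=r^{-\alpha}e_\vartheta.
\]
In the variable $z=t^{-1/b}x$, the ansatz \eqref{ansatz} turns \eqref{gSQG} into
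\begin{equation}\label{transport}
\nabla\cdot(U\Theta)=\tfrac1b(z\cdot\nabla+a)\Theta,\qquad U=-\nabla^\perp\Psi,
\end{equation}
coupled with $\Psi=G\Theta$. In this section $\Psi$ is given, and we solve \eqref{transport} alone.

Define $\kappa\in(0,\frac12)$ by $2\kappa=1-\gamma-\frac1p$. For a function $f$ on $\Rs$, let $\|f\|_\sigma$ be its norm in $C^{1,\sigma}(\R\times\T)$ as a function of $(\log r,\vartheta)$. This norm is invariant under dilations. Throughout the section,
\[
\Psi=\Psi^0(1+f),\qquad f\text{ real},\qquad \delta:=\|f\|_\kappa\le\delta_0,
\]
where $\delta_0>0$ is small. Unless we say otherwise, $\delta_0$ and all constants $C$ depend only on $\gamma,\alpha,p$.

\subsection{Adapted coordinates}
We label the level curves of $\Psi$ by $\beta>0$, and introduce a function $v$, through
\[
\Psi=\frac{\beta^{(\alpha-1)/b}}{\alpha-1},\qquad v=r^2\beta^{2/b}.
\]
Equivalently, $\beta=r^{-b}(1+f)^{b/(\alpha-1)}$ and $v=(1+f)^{2/(\alpha-1)}$. The map $(\log r,\vartheta)\mapsto(\log\beta,\vartheta)$ differs from $(\log r,\vartheta)\mapsto(-b\log r,\vartheta)$ by $O(\delta)$ in $C^{1,\kappa}$. Hence it is a diffeomorphism of $\R\times\T$, and its differential and that of its inverse are uniformly bounded in $C^{0,\kappa}$.

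From now on we regard $v$ as a function of $(\beta,\vartheta)$. By the chain rule, $v-1$ is $O(\delta)$ in $C^{1,\kappa}$ with respect to $(\log\beta,\vartheta)$. Thus $\frac12\le v\le2$ and
\begin{gather}
|v-1|+|v_\vartheta|+\beta|v_\beta|\le C\delta,\label{v1}\\
|v_\beta(\beta,\vartheta)-v_\beta(\beta',\vartheta)|\le C\delta\beta^{-1-\kappa}\qquad\text{if }\beta,\beta'\ge1,\ |\beta-\beta'|\le4\pi.\label{v2}
\end{gather}

Let $V=U-z/b$ be the pseudo-velocity, and write $V\times\xi=V_1\xi_2-V_2\xi_1$. Since $d\Psi=\frac1b\beta^{-2/b}d\beta=\frac{r^2}{bv}d\beta$, every vector $\xi$ satisfies
\begin{equation}\label{flux}
V\times\xi=\Big(d\Psi-\frac{r^2}b\,d\vartheta\Big)(\xi)=\frac{r^2}b\Big(\frac{d\beta}v-d\vartheta\Big)(\xi).
\end{equation}
So the integral curves of $V$, the pseudo-streamlines, are given by $d\beta=v\,d\vartheta$. This leads us to define $\Gamma(\beta,\phi)$, for $\beta\ge0$ and $\phi\in\R$, by
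\begin{equation}\label{ode}
\Gamma(\beta,\phi)=\phi+\int_0^\beta\frac{d\beta'}{v(\beta',\Gamma(\beta',\phi))}.
\end{equation}
The functions $1/v$ and $\partial_\vartheta(1/v)$ are bounded and continuous on $(0,\infty)\times\R$. Hence \eqref{ode} has a unique solution, which is $C^1$ for $\beta>0$. It satisfies $\Gamma(\beta,\phi+2\pi)=\Gamma(\beta,\phi)+2\pi$ and
\begin{equation}\label{J}
J(\beta,\phi):=\Gamma_\phi(\beta,\phi)=\exp\Big(-\int_0^\beta\frac{v_\vartheta}{v^2}(\beta',\Gamma(\beta',\phi))\,d\beta'\Big).
\end{equation}
The next proposition shows that this integral does not accumulate over the infinitely many turns of a spiral.

\begin{pro}\label{pro-J}
We have $|\log J(\beta,\phi)|\le C\delta\min\{1,\beta\}$.
\end{pro}

\begin{proof}
For $\beta\le8\pi$ this follows from \eqref{v1} and \eqref{J}. Let $\beta\ge8\pi$ and $\phi\in[0,2\pi]$, so that $\Gamma(\beta,\phi)\ge4\pi$. Let $B_\phi$ be the inverse function of $\Gamma(\cdot,\phi)$. Then $\frac12\le B_\phi'\le2$, and in particular $B_\phi(4\pi)\le8\pi$. Along the curve $\beta=B_\phi(\vartheta)$ we have $d\beta=v\,d\vartheta$, and therefore
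\[
-\frac{v_\vartheta}{v^2}\,d\beta=v_\beta\,d\vartheta-d\log v.
\]
We use this identity in \eqref{J} on the part of the curve where $\vartheta\ge4\pi$, and \eqref{v1} on the rest. This gives
\begin{equation}\label{logJ}
\log J(\beta,\phi)=\int_{4\pi}^{\Gamma(\beta,\phi)}v_\beta(B_\phi(\vartheta),\vartheta)\,d\vartheta+O(\delta).
\end{equation}

The curves are ordered: $\Gamma(\cdot,0)\le\Gamma(\cdot,\phi)\le\Gamma(\cdot,0)+2\pi$. Hence $B_0(\vartheta-2\pi)\le B_\phi(\vartheta)\le B_0(\vartheta)$ for $\vartheta\ge4\pi$, which implies $|B_\phi-B_0|\le4\pi$ and $B_\phi(\vartheta)\ge\vartheta/4$. If we replace $\phi$ by $0$ in \eqref{logJ}, the upper limit moves by at most $2\pi$. By \eqref{v2}, the integrand changes by $O(\delta\vartheta^{-1-\kappa})$, which is integrable. Thus $\log J(\beta,\cdot)$ has oscillation $O(\delta)$. Finally, $J(\beta,\cdot)$ has mean one on $[0,2\pi]$, so $\log J(\beta,\cdot)$ vanishes somewhere.
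\end{proof}

\subsection{The transport equation in the new coordinates}
Let $z(\beta,\phi)$ be the point on the level curve $\beta$ with polar angle $\vartheta=\Gamma(\beta,\phi)$. Since $J>0$, this defines a $C^1$ diffeomorphism from $(0,\infty)\times\T$ onto $\Rs$. We may thus view $\phi$ and $J$ as functions of $z$, and set
\[
\rho=r\sqrt J,\qquad Y(z)=\rho e^{i\phi}.
\]
We write $Y_f$ when the dependence on $f$ matters. Since $\beta=r^{-b}(1+O(\delta))$, Proposition \ref{pro-J} and \eqref{ode} give
\begin{equation}\label{labels}
|\rho/r-1|\le C\delta\min\{1,r^{-b}\},\qquad |\vartheta-\phi-r^{-b}|\le C\delta r^{-b}.
\end{equation}
We take $\delta_0$ so small that $\frac12\le J\le2$. We now check that $Y$ sends each point to its Lagrangian label.

\begin{pro}\label{pro-Y}
The map $Y$ is an area-preserving homeomorphism of $\Rs$. Its inverse $Z$ is $C^1$ along each ray, and
\begin{equation}\label{Zray}
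\rho\,\partial_\rho Z(\rho e^{i\phi})=-b\,V(Z(\rho e^{i\phi})).
\end{equation}
For every $\Omega\in L^1(\T)$, the function $\Theta=\theta_0\circ Y=\rho^{-a}\Omega(\phi)$ solves \eqref{transport} in the sense of distributions on $\Rs$.
\end{pro}

\begin{proof}
We work in the variables $(\beta,\phi)$. By \eqref{J}, $\partial_\beta\Gamma_\phi$ exists, is continuous, and equals $\partial_\phi\Gamma_\beta$. The product $r^2\Gamma_\beta=\beta^{-2/b}$ does not depend on $\phi$, so $r^2\partial_\phi\Gamma_\beta=-2rr_\phi\Gamma_\beta$. Consequently
\[
\rho\rho_\beta=\tfrac12\partial_\beta(r^2\Gamma_\phi)=r(r_\beta\Gamma_\phi-r_\phi\Gamma_\beta)=z_\beta\times z_\phi\neq0.
\]
As $\rho$ is comparable to $\beta^{-1/b}$, each map $\beta\mapsto\rho(\beta,\phi)$ is a decreasing $C^1$ diffeomorphism of $(0,\infty)$. Thus $Y$ is a continuous proper bijection of $\Rs$, hence a homeomorphism. It preserves area because $dz=\rho|\rho_\beta|\,d\beta\,d\phi=\rho\,d\rho\,d\phi$.

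By \eqref{flux}, $V\times z_\beta=0$ and $V\times z_\phi=-\rho^2/b$. Therefore $V=-\rho z_\beta/(b\rho_\beta)$, which is \eqref{Zray}. Finally, for $\zeta\in C_c^1(\Rs)$ we change variables and integrate by parts in $\rho$:
\[
\int\Theta\,V\cdot\nabla\zeta\,dz=-\frac1b\int_\T\int_0^\infty\Omega(\phi)\rho^{2-a}\,\partial_\rho(\zeta\circ Z)\,d\rho\,d\phi=\frac{2-a}b\int\Theta\zeta\,dz.
\]
This says that $\nabla\cdot(V\Theta)=\frac{a-2}b\Theta$, which is \eqref{transport}.
\end{proof}

\section{Functional regularity}\label{sec-reg}

The remaining condition $\Psi=G\Theta$ is the fixed point equation $f=T_\Omega f$, where
\[
T_\Omega f:=\frac{G(\theta_0\circ Y_f-\Theta^0)}{\Psi^0}.
\]
In this section we show that $T_\Omega$ is continuous and gains regularity.

\subsection{The Riesz potential}
We measure densities in the Morrey norm
\[
[h]=\sup_{z\ne0}\ \sup_{0<\tau\le1/2}\ |z|^{a-2}\,\tau^{\frac1p-2}\int_{B(z,\tau|z|)}|h|.
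\]
It is invariant under $h\mapsto R^ah(R\,\cdot)$, and $[h]\le C\|r^ah\|_{L^\infty}$. The following potential estimate is standard.

\begin{lem}\label{lem-G}
We have $\|Gh/\Psi^0\|_{2\kappa}\le C[h]$. If $[h_j]$ is bounded, $[h]<\infty$ and $h_j\to h$ in distributions on $\Rs$, then $Gh_j\to Gh$ in $C^{1,\kappa}_{\loc}(\Rs)$.
\end{lem}

\begin{proof}
By scaling, it is enough to bound $Gh$ in $C^{1,2\kappa}(\mathcal A)$, where $\mathcal A=\{1\le|x|\le2\}$, when $[h]=1$. Covering an annulus by balls gives
\begin{equation}\label{annuli}
\int_{R<|y|<2R}|h|\le CR^{2-a}.
\end{equation}
Since $a<2<a+\gamma$, the regions $|y|<\frac12$ and $|y|>4$ contribute a function which is bounded in $C^2(\mathcal A)$.

The remaining part $h_1$ of $h$ satisfies $\int_{B(x,\sigma)}|h_1|\le C\sigma^{2-1/p}$ for $x\in\mathcal A$ and $\sigma>0$. By a dyadic partition of unity, write $c|x|^{-\gamma}=\sum_{n\ge0}k_n(x)$ for $0<|x|\le6$. Here $k_n\ge0$ is smooth and supported in $|x|\le C2^{-n}$, and $|\nabla^lk_n|\le C2^{n(\gamma+l)}$ for $l\le2$. On $\mathcal A$ we get
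\[
|\nabla^l(k_n*h_1)|\le C2^{n(\gamma+l-2+1/p)}=C2^{n(l-1-2\kappa)},\qquad l=0,1,2.
\]
Hence $Gh_1$ is bounded in $C^1(\mathcal A)$, and
\[
|\nabla Gh_1(x)-\nabla Gh_1(x')|\le C\sum_{n\ge0}2^{-2\kappa n}\min\{1,2^n|x-x'|\}\le C|x-x'|^{2\kappa}.
\]

For the second assertion, let $\zeta\in C_c^\infty(\Rs)$. Then $G\zeta$ is smooth and $O((1+|y|)^{-\gamma})$. By \eqref{annuli}, small and large $|y|$ contribute uniformly little to $\int\zeta\,Gh_j=\int h_j\,G\zeta$. Thus $Gh_j\to Gh$ in distributions, and the Arzel\`a--Ascoli theorem upgrades the convergence.
\end{proof}

\subsection{Regularity of the nonlinear map}
We separate the effect of $f$ from that of $\Omega$ by writing
\begin{equation}\label{split}
\theta_0\circ Y_f-\Theta^0=(\rho^{-a}-r^{-a})+\rho^{-a}(\Omega(\phi)-1).
\end{equation}

\begin{pro}\label{pro-T}
Let $\Omega\in L^p(\T)$ and $\delta=\|f\|_\kappa\le\delta_0$. Then
\begin{equation}\label{pieces}
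|\rho^{-a}-r^{-a}|\le\frac{C\delta\,r^{-a}}{1+r^b},\qquad [\rho^{-a}(\Omega(\phi)-1)]\le C\|\Omega-1\|_{L^p},
\end{equation}
and
\begin{equation}\label{gain}
\|T_\Omega f\|_{2\kappa}\le C\big(\|f\|_\kappa+\|\Omega-1\|_{L^p}\big).
\end{equation}
If $\|f_j\|_\kappa\le\delta_0$ and $f_j\to f$ in $C^1_{\loc}(\Rs)$, then $T_\Omega f_j\to T_\Omega f$ in $C^{1,\kappa}_{\loc}(\Rs)$.
\end{pro}

\begin{proof}
The first bound in \eqref{pieces} follows from \eqref{labels}. For the second, note that in the variables $(\log\beta,\vartheta)$ the ball $B(z,\tau|z|)$ lies in a product $I\times I'$ of an interval and an arc, both of length at most $C\tau$. On this ball $\rho^{-a}\le C|z|^{-a}$, and the area element is at most $C|z|^2\,d\log\beta\,d\vartheta$. For fixed $\beta$ we have $d\vartheta=J\,d\phi\le2\,d\phi$, so H\"older's inequality gives
\[
\int_{I'}|\Omega(\phi)-1|\,d\vartheta\le C\tau^{1-1/p}\|\Omega-1\|_{L^p}.
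\]
Integrating over $I$ proves \eqref{pieces}. Then \eqref{gain} follows from \eqref{split} and Lemma \ref{lem-G}.

If $f_j\to f$ as stated, then $v_j\to v$ in $C^1_{\loc}((0,\infty)\times\T)$, with the uniform bounds \eqref{v1}. Gronwall's inequality and dominated convergence in \eqref{ode} and \eqref{J} show that $\Gamma_j\to\Gamma$ and $J_j\to J$ locally uniformly. Since $J_j\ge\frac12$, it follows that $Y_{f_j}\to Y_f$ locally uniformly on $\Rs$. These maps preserve area and change $|z|$ by a factor of at most $2$. Approximating $\theta_0$ in $L^1_{\loc}$ by continuous functions, we deduce that $\theta_0\circ Y_{f_j}\to\theta_0\circ Y_f$ in $L^1_{\loc}$. Lemma \ref{lem-G} now applies.
\end{proof}

\section{Linearized operator}\label{sec-linear}

Linearizing \eqref{transport} at $(\Theta^0,\Psi^0)$, and dilating space by a factor $\nu^{1/b}$, leads to
\begin{equation}\label{lin}
\partial_\vartheta\big(\eta-ar^{\gamma-2}\psi\big)=\frac\nu b\,r^b(r\partial_r+a)\eta.
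\end{equation}
The limiting case $\nu=0$ describes the center of the spiral. This section proves a Liouville theorem for all $\nu\ge0$.

\subsection{Expression in Fourier series}
Since $G$ commutes with rotations, $G(h(r)e^{ik\vartheta})=e^{ik\vartheta}G_kh(r)$ for an integral operator $G_k$ on $(0,\infty)$, whose kernel is given in \eqref{Gk}. Set
\[
S_kh=G_k(ar^{\gamma-2}h).
\]
We need one fact about these operators. It is proved in Appendix \ref{app}.

\begin{lem}\label{lem-S}
There is $q<1$ such that, for all $k\ne0$ and $s\in[0,\gamma]$, the bound $|h|\le r^{-s}$ implies $|S_kh|\le q\,r^{-s}$.
\end{lem}

\subsection{Kernel study}
In the next statement and its proof, constants may depend on $\eta$, $\nu$ and the mode $k$.

\begin{pro}\label{pro-liouville}
Let $\lambda\in[0,1]$ and $\nu\in[0,\infty)$. Assume that $\eta$ has mean zero on almost every circle centered at the origin, and that
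\begin{equation}\label{etabound}
|\eta|\le\frac{Cr^{-a}}{1+\nu r^b}.
\end{equation}
If $\eta$ and $\psi=\lambda G\eta$ solve \eqref{lin} in the sense of distributions on $\Rs$, then $\psi=0$.
\end{pro}

\begin{proof}
We may assume $\lambda>0$. By Lemma \ref{lem-G}, $\psi$ is continuous on $\Rs$ and $|\psi|\le Cr^{1-\alpha}$. The Fourier coefficients in $\vartheta$ satisfy $\psi_k=\lambda G_k\eta_k$, so the mode $k=0$ vanishes. Fix $k\ne0$ and set $\xi=\eta_k-ar^{\gamma-2}\psi_k$. Then $|\xi|\le Cr^{-a}$, and \eqref{lin} reads
\begin{equation}\label{mode}
ik\xi=\frac\nu b\,r^b(r\partial_r+a)\eta_k.
\end{equation}
We also have $\psi_k=\lambda S_k\psi_k+\lambda G_k\xi$. Lemma \ref{lem-S} with $s=\alpha-1$ shows that $S_k^n\psi_k\to0$ pointwise as $n\to\infty$. Hence
\begin{equation}\label{neumann}
\psi_k=\lambda\sum_{n\ge0}(\lambda S_k)^nG_k\xi.
\end{equation}
If $\nu=0$, then $\xi=0$ and we are done. From now on $\nu>0$, so that $\eta_k\in C^1(0,\infty)$ by \eqref{mode}.

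\medskip
\noindent$\bullet$ \emph{The function $\psi_k$ is bounded.}
Let $h=r^b\eta_ke^{ik\vartheta}$. By \eqref{etabound}, $|h|\le C(1+r)^{-a}$. By \eqref{mode}, $\xi e^{ik\vartheta}$ is a constant multiple of
\[
(r\partial_r-\gamma)h=\nabla\cdot(zh)-(2+\gamma)h.
\]
We apply $G$ and move the divergence onto the kernel. The boundary terms vanish, since $h$ is bounded, $\gamma<1$ and $a+\gamma>2$. We obtain
\[
|G_k\xi(|x|)|\le C\int_{\R^2}\Big(\frac{(1+|y|)^{1-a}}{|x-y|^{1+\gamma}}+\frac{(1+|y|)^{-a}}{|x-y|^{\gamma}}\Big)\,dy.
\]
The right-hand side is a sum of convolutions of radially decreasing functions. It is therefore largest at $x=0$, where it is finite because $\gamma<1$ and $a+\gamma>2$. So $G_k\xi$ is bounded. By \eqref{neumann} and Lemma \ref{lem-S} with $s=0$, so is $\psi_k$.

\medskip
\noindent$\bullet$ \emph{The integral $\int_0^\infty\psi_k\overline{\eta_k}\,r\,dr$ is real.}
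By \eqref{etabound}, the function $g=\eta_ke^{ik\vartheta}$ belongs to $L^1(\R^2)$. We have just seen that $Gg=\lambda^{-1}\psi_ke^{ik\vartheta}$ is bounded. Let $\varphi_\sigma$ be a radial mollifier. The kernel $\varphi_\sigma*|\cdot|^{-\gamma}$ is bounded, real and even, so $\int\overline g\,(\varphi_\sigma*Gg)$ is real by Fubini's theorem. Letting $\sigma\to0$ by dominated convergence proves the claim.

\medskip
\noindent$\bullet$ \emph{Angular momentum.}
Multiplying \eqref{mode} by $r^{3-\gamma}\overline{\eta_k}$ and taking real parts gives
\[
ka\,r\operatorname{Im}(\psi_k\overline{\eta_k})=\frac{\nu}{2b}\Big(\partial_r\big(r^{a+4}|\eta_k|^2\big)-(4-a)\,r^{a+3}|\eta_k|^2\Big).
\]
By \eqref{etabound} and \eqref{ab}, $r^{a+4}|\eta_k|^2$ tends to zero as $r\to0$ and as $r\to\infty$. Integrating over $(0,\infty)$, we find $\int_0^\infty r^{a+3}|\eta_k|^2\,dr=0$. Hence $\eta_k=0$ and $\psi_k=0$.
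\end{proof}

\section{$m$-fold symmetry and existence of the profile}\label{sec-fixed}

The map $T_\Omega$ gains regularity, but it does not gain decay at $0$ or at $\infty$. To make it compact, fix $\chi\in C_c^\infty(\R;[0,1])$ equal to one near $0$, and let
\[
\chi_n(z)=\chi\Big(\frac{\log|z|}n\Big),\qquad n\ge1.
\]
These cut-offs vary so slowly that they become constants in any rescaling limit.

\subsection{A priori estimate}
The following bound is uniform in the cut-off.

\begin{pro}\label{pro-apriori}
There is an integer $N\ge1/\delta_0$, depending only on $\gamma,\alpha,p$, with the following property. If $\Omega\in L^p(\T)$, $n\ge N$, $\lambda\in[0,1]$, $\|f\|_\kappa\le1/N$ and $f=\lambda\chi_nT_\Omega f$, then
\[
\|f\|_\kappa\le N\|\Omega-1\|_{L^p}.
\]
\end{pro}

\begin{proof}
Otherwise, for all large $j$ there are $\Omega_j$, $n_j\ge j$, $\lambda_j\in[0,1]$ and $f_j=\lambda_j\chi_{n_j}T_{\Omega_j}f_j$ with
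\[
j\,\|\Omega_j-1\|_{L^p}<\delta_j:=\|f_j\|_\kappa\le1/j.
\]
By \eqref{gain}, $\|f_j\|_{2\kappa}\le C\delta_j$. The interpolation inequality $\|f\|_\kappa\le C\|f\|_{2\kappa}^{1-\sigma}\|f\|_{L^\infty}^\sigma$, with $\sigma=\frac{\kappa}{1+2\kappa}$, then provides points $z_j$ such that $|f_j(z_j)|\ge\delta_j/C$.

\medskip
\noindent$\bullet$ \emph{Rescaling.}
Let $\rho_j,\phi_j$ be the labels associated with $f_j$. Put $R_j=|z_j|$ and $\nu_j=R_j^b$, and define
\[
W_j(z)=R_j^a\,\rho_j(R_jz)^{-a},\qquad \eta_j=\frac{W_j-\Theta^0}{\delta_j},\qquad \psi_j(z)=\frac{\Psi^0(z)f_j(R_jz)}{\delta_j}.
\]
Let also $e_j(z)=\delta_j^{-1}W_j(z)\big(\Omega_j(\phi_j(R_jz))-1\big)$. By \eqref{split} and \eqref{pieces},
\[
\psi_j=\lambda_j\chi_{n_j}(R_j\,\cdot)\,G(\eta_j+e_j),\qquad |\eta_j|\le\frac{Cr^{-a}}{1+\nu_jr^b},\qquad [e_j]\le\frac Cj.
\]
The derivatives of $\chi_{n_j}(R_j\,\cdot)$ are $O(1/n_j)$ on compact subsets of $\Rs$. Along a subsequence, $\lambda_j\chi_{n_j}(R_j\,\cdot)$ therefore converges in $C^1_{\loc}$ to a constant $\lambda\in[0,1]$. We may also assume that $\nu_j\to\nu\in[0,\infty]$ and that $r^a\eta_j\rightharpoonup r^a\eta$ weakly-$*$ in $L^\infty$.

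By Lemma \ref{lem-G}, $\psi_j\to\psi=\lambda G\eta$ in $C^1_{\loc}(\Rs)$. The choice of $z_j$ ensures that $\psi$ does not vanish identically on the unit circle. If $\nu=\infty$ we would have $\eta=0$. Hence $\nu<\infty$, and \eqref{etabound} holds.

\medskip
\noindent$\bullet$ \emph{The limit equation.}
Proposition \ref{pro-Y} with $\Omega=1$ gives, after rescaling,
\[
\nabla\cdot\big((U^0-\delta_j\nabla^\perp\psi_j)W_j\big)=\frac{\nu_j}b(z\cdot\nabla+a)W_j.
\]
Both $\nabla\cdot(U^0\Theta^0)$ and $(z\cdot\nabla+a)\Theta^0$ vanish. Dividing by $\delta_j$, we are left with
\[
\nabla\cdot\big(U^0\eta_j-\Theta^0\nabla^\perp\psi_j-\delta_j\eta_j\nabla^\perp\psi_j\big)=\frac{\nu_j}b(z\cdot\nabla+a)\eta_j.
\]
In the limit, $r^{-b}\partial_\vartheta\eta-ar^{-a-2}\partial_\vartheta\psi=\frac\nu b(r\partial_r+a)\eta$, which is \eqref{lin}.

\medskip
\noindent$\bullet$ \emph{The radial mode.}
Let $h\in C_c^\infty(0,\infty)$ and $H(s)=\int_0^sh$. Since $W_j$ is the composition of $\Theta^0$ with an area-preserving map, $\int H(W_j)\,dz=\int H(\Theta^0)\,dz$. Since $W_j$ is uniformly comparable to $\Theta^0$, both integrals are finite and the integrands agree outside a fixed compact annulus. Taylor's formula yields $\int h(r^{-a})\eta_j\,dz=O(\delta_j)$. Thus $\int h(r^{-a})\eta\,dz=0$ for every $h$, and $\eta$ has mean zero on almost every circle.

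\medskip
Proposition \ref{pro-liouville} now gives $\psi=0$, a contradiction.
\end{proof}

\subsection{The fixed point}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.

\begin{theo}\label{theo-profile}
Let $m\ge1$, and let $\Omega$ be real and $\frac{2\pi}m$-periodic with $\|\Omega-1\|_{L^p}<\varepsilon:=N^{-2}$. Then there is an $m$-fold symmetric $f$ with $f=T_\Omega f$ and $\|f\|_\kappa\le N\|\Omega-1\|_{L^p}$.
\end{theo}

\begin{proof}
Let $\mathcal B$ be the set of real $m$-fold symmetric functions with $\|f\|_\kappa\le1/N$. For $f\in\mathcal B$, uniqueness in \eqref{ode} shows that $Y_f$ commutes with the rotation by $2\pi/m$. Hence $T_\Omega f$ is $m$-fold symmetric.

Fix $n\ge N$. By Proposition \ref{pro-T} and the Arzel\`a--Ascoli theorem, $\chi_nT_\Omega$ is continuous on $\mathcal B$ and has relatively compact image, both for the norm $\|\cdot\|_\kappa$. Schauder's theorem therefore applies to the map
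\[
\mathcal B\ni f\longmapsto\frac{\chi_nT_\Omega f}{\max\{1,N\|\chi_nT_\Omega f\|_\kappa\}}\in\mathcal B.
\]
We get $f_n=\lambda_n\chi_nT_\Omega f_n$ with $\lambda_n\in(0,1]$, where either $\lambda_n=1$ or $\|f_n\|_\kappa=1/N$. Proposition \ref{pro-apriori} gives $\|f_n\|_\kappa\le N\|\Omega-1\|_{L^p}<1/N$, so $\lambda_n=1$.

A subsequence of $f_n$ converges in $C^1_{\loc}(\Rs)$ to some $f\in\mathcal B$ with the same bound. On each compact subset of $\Rs$ we have $\chi_n=1$ for large $n$. Hence $f=T_\Omega f$, by the last assertion of Proposition \ref{pro-T}.
\end{proof}

\section{The solution in the physical variables}\label{sec-phys}

It remains to translate Theorem \ref{theo-profile} into a statement about \eqref{gSQG}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ from Theorem \ref{theo-profile}, and let $Y=Y_f$, $Z=Y^{-1}$ and $\Theta=\theta_0\circ Y$. Then $\Theta$ is $m$-fold symmetric and $G\Theta=\Psi^0(1+f)$. Define $\theta$ by \eqref{ansatz}. Its velocity is
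\[
u(t,x)=t^{-\alpha/b}\,U(t^{-1/b}x),
\]
which is continuous on $(0,\infty)\times\Rs$ and bounded by $C|x|^{-\alpha}$.

Let $X_0$ be the identity, and let $X_t(y)=t^{1/b}Z(t^{-1/b}y)$ for $t>0$. These maps preserve area, and the homogeneity of $\theta_0$ gives $\theta(t)=\theta_0\circ X_t^{-1}$. By \eqref{labels},
\[
\tfrac12|x|\le|X_t^{-1}(x)|\le2|x|,\qquad |X_t^{-1}(x)-x|\le Ct|x|^{-\alpha}.
\]
So $X_t$ and $X_t^{-1}$ depend continuously on $t\ge0$, locally uniformly on $\Rs$. Approximating $\theta_0$ in $L^1_{\loc}(\R^2)$ by continuous functions, we obtain (i).

For $t>0$, equation \eqref{Zray} gives
\[
\partial_tX_t(y)=t^{-\alpha/b}\Big(\frac Zb+V(Z)\Big)=t^{-\alpha/b}\,U(Z)=u(t,X_t(y)),\qquad Z=Z(t^{-1/b}y).
\]
This proves (ii). In particular, for every $\zeta\in C_c^1([0,\infty)\times\R^2)$ and $y\ne0$,
\[
\int_0^\infty(\partial_t\zeta+u\cdot\nabla\zeta)(t,X_t(y))\,dt+\zeta(0,y)=0.
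\]
Multiply by $H(\theta_0(y))$, integrate in $y$, and change variables to $x=X_t(y)$. The result is \eqref{weak}. Fubini's theorem applies in both cases of (iii): the velocity is bounded away from the origin, and $|x|^{-\alpha}$ is locally integrable because $\alpha<2$.

Finally, the image under $X_t$ of the ray of angle $\phi$ is the curve $\beta\mapsto t^{1/b}z(\beta,\phi)$. The second bound in \eqref{labels}, with $\delta\le N\|\Omega-1\|_{L^p}$, gives (iv) for $\omega=1$. Replacing $t$ by $\omega t$ undoes the normalization of Section \ref{sec-ss}.
\end{proof}

\appendix
\section{The Riesz potential on Fourier modes}\label{app}

Here we compute the kernel of $G_k$ and prove the contraction bound.

\begin{proof}[Proof of Lemma \ref{lem-S}]
In polar coordinates,
\begin{equation}\label{Gk}
G_kh(r)=\int_0^\infty A_k\Big(\frac{\min\{r,r'\}}{\max\{r,r'\}}\Big)\frac{h(r')\,r'\,dr'}{\max\{r,r'\}^\gamma},\qquad A_k(t)=c\int_0^{2\pi}\frac{e^{ik\vartheta}\,d\vartheta}{|1-te^{i\vartheta}|^\gamma}.
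\end{equation}
Write $(1-x)^{-\gamma/2}=\sum_{n\ge0}d_nx^n$. The coefficients are positive and decreasing, since $d_0=1$ and $d_{n+1}/d_n=(n+\frac\gamma2)/(n+1)$. Multiplying the series at $x=te^{i\vartheta}$ and $x=te^{-i\vartheta}$, we get
\[
A_k(t)=2\pi c\sum_{n\ge0}d_nd_{n+|k|}\,t^{2n+|k|},\qquad 0<t<1.
\]
Moreover, $A_1$ is bounded because $\gamma<1$. Thus $0<A_k(t)\le A_1(t)\le Ct$ for $k\ne0$. Splitting \eqref{Gk} at $r'=r$ gives, for $-1<s<1+\gamma$,
\[
G_1(r^{\gamma-2-s})=\mu(s)\,r^{-s},\qquad \mu(s)=\int_0^1A_1(t)\big(t^s+t^{\gamma-s}\big)\frac{dt}t<\infty.
\]
Since $t^s+t^{\gamma-s}=2t^{\gamma/2}\cosh\big((s-\frac\gamma2)\log t\big)$, the number $\mu(s)$ is a strictly increasing function of $|s-\frac\gamma2|$.

One value of $\mu$ is determined by translation invariance. We differentiate $\Psi^0=G\Theta^0$ at a point $x\ne0$ and integrate by parts on $\{|y|>\sigma\}$:
\[
\partial_1\Psi^0(x)=\lim_{\sigma\to0}\,c\int_{|y|>\sigma}|x-y|^{-\gamma}\,\partial_1\Theta^0(y)\,dy.
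\]
Indeed, the boundary term on $|y|=\sigma$ is $O(\sigma^{2-a})$, because the normal vector has mean zero. Now $\partial_1\Psi^0=-r^{-\alpha}\cos\vartheta$ and $\partial_1\Theta^0=-ar^{\gamma-2-\alpha}\cos\vartheta$. Hence $a\mu(\alpha)=1$.

For $s\in[0,\gamma]$ we have $|s-\frac\gamma2|\le\frac\gamma2<\alpha-\frac\gamma2$. Therefore $a\mu(s)\le q:=a\mu(0)<a\mu(\alpha)=1$. If $|h|\le r^{-s}$ and $k\ne0$, it follows that $|S_kh|\le aG_1(r^{\gamma-2-s})\le q\,r^{-s}$.
\end{proof}

\end{document}
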